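\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{The structure of hereditarily permutable subgroups\\ of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgroup $A$ of a finite group $G$ is hereditarily $G$-permutable if for each $B\le G$ there is $x\in\gen{A,B}$ with $AB^x=B^xA$. Zhang recently proved that a simple group has no proper nontrivial subgroup of this kind. We describe these subgroups in every finite group. The group $A^G/A_G$ is supersoluble, $[A,G]A_G/A_G$ is nilpotent, and $A$ acts by power maps on the chief factors of $G/A_G$. We give a necessary and sufficient condition for hereditary permutability in terms of classical permutable subgroups. We also show that it suffices to test subgroups $B$ of order $p^aq^b$, and that subgroups of prime power order do not suffice.
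\end{abstract}

\section{Introduction}

All groups are finite. We write $A_G$ for the core and $A^G$ for the normal closure of $A$ in $G$, and $F(G)$ and $R(G)$ for the Fitting subgroup and the soluble radical.

A subgroup $A\le G$ is \emph{permutable} if $AB=BA$ for all $B\le G$. It is \emph{$G$-permutable} if for each $B\le G$ there is $x\in G$ with $AB^x=B^xA$. It is \emph{hereditarily $G$-permutable} if $x$ can always be chosen in $\gen{A,B}$. The last two notions are due to Guo, Shum and Skiba \cite{GSS}. Problem 17.112 of the Kourovka Notebook asks about such subgroups in simple groups.

\subsection*{Previous results}
Zhang \cite{Z1} proved the conjecture of Galt and Tyutyanov \cite{GT23} that a nonabelian simple group has no proper nontrivial hereditarily $G$-permutable subgroup. This completed work of Tyutyanov and Bychkov, of Vasil'ev and Tyutyanov, and of Galt and Tyutyanov on sporadic, alternating, exceptional and rank one groups; see \cite{GT22,GT23} and the references in \cite{Z1}. In a second paper \cite{Z2}, Zhang classified the proper nontrivial $G$-permutable subgroups of simple groups; they all have order $2$. These results concern simple groups, and they assume the permutability condition for all subgroups $B$.

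For a permutable subgroup $A$ of an arbitrary group, much more is known. Ore \cite{Ore} proved that $A$ is subnormal. It\^o and Sz\'ep \cite{IS} proved that $A/A_G$ is nilpotent. Maier and Schmid \cite{MS} proved that $A^G/A_G$ is hypercentral in $G/A_G$. We know of no earlier structure theorem of this kind for hereditarily $G$-permutable subgroups.

\subsection*{New results}
We remove the assumption that $G$ is simple, and we weaken the hypothesis on $A$. Call a group \emph{biprimary} if its order has at most two prime divisors. Say that $A$ is \emph{weakly hereditarily permutable}, or \emph{whp}, in $G$ if for each biprimary $B\le G$ there is $x\in\gen{A,B}$ with $AB^x=B^xA$.

\begin{main}\label{A}
Let $A$ be whp in a finite group $G$. Then $[A,G]A_G/A_G$ is nilpotent. Every element of $A^G$ acts as a scalar on each abelian chief factor of $G/A_G$, viewed over the prime field, and acts trivially on each nonabelian one. In particular, $A^G/A_G$ is supersoluble.
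\end{main}

A subgroup $A$ is hereditarily permutable, or whp, in $G$ if and only if $A/A_G$ is so in $G/A_G$. The next theorem therefore covers all pairs $A\le G$.

\begin{main}\label{B}
Let $A\le G$ with $A_G=1$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $A$ is hereditarily $G$-permutable.
\item[\rm(2)] $A$ is whp in $G$.
\item[\rm(3)] $G=KH$ for a nilpotent normal subgroup $K$ and a subgroup $H\ge A$ such that
\begin{enumerate}
\item[\rm(i)] $H\cap K=A\cap K=N_K(A)$ and $\gcd(|K|,|H:A|)=1$;
\item[\rm(ii)] $A$ is permutable in $H$;
\item[\rm(iii)] $A$ normalizes every subgroup between $A\cap K$ and $K$;
\item[\rm(iv)] for each prime $p$, a Sylow $p$-subgroup $A_p$ of $A$ is permutable in $A_pO_p(K)$.
\end{enumerate}
\end{enumerate}
\end{main}

\begin{maincor}\label{C}
\begin{enumerate}
\item[\rm(a)] If $R(G)=1$, then every nontrivial whp subgroup contains a minimal normal subgroup of $G$. In particular, a nontrivial whp subgroup of an almost simple group contains the socle.
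\item[\rm(b)] A subgroup of a finite group is permutable if and only if it is subnormal and whp.
\end{enumerate}
\end{maincor}

The main theorem of \cite{Z1} is a special case of Corollary \ref{C}(a). The examples in Section \ref{sec:ex} show that ``biprimary'' cannot be replaced by ``of prime power order'' or by ``nilpotent''. They also show that the conclusions of It\^o--Sz\'ep and of Maier--Schmid fail in our setting.

Our proofs use none of the earlier results on $G$-permutable subgroups, and no computer calculation. The main tool is a homomorphism $A\to\F_p^\times$ attached to each subgroup in which $A$ has $p$-power index. The classification of finite simple groups enters only through Theorem \ref{radical}.

\section{Irreducible overgroups}

An \emph{overgroup} is a subgroup $E$ with $A\le E\le G$. It is a \emph{$p$-overgroup} if $|E:A|$ is a power of the prime $p$. A $p$-overgroup is \emph{full} if it contains a Sylow $p$-subgroup of $G$. Comparing indices gives
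\begin{equation}\label{meet}
E\cap N=A\cap N\quad\text{if $E$ is a $p$-overgroup and $N$ is a normal $p'$-subgroup of $G$.}
\end{equation}
Let $\Omega$ be the set of right cosets of $A$, and let $\alpha\in\Omega$ be the coset $A$. The blocks of $G$ containing $\alpha$ are the orbits $\alpha^E$ of the overgroups $E$.

\begin{lemma}\label{basic}
Let $A$ be whp in $G$, and let $N\unlhd G$.
\begin{enumerate}
\item[\rm(a)] $A$ is whp in every overgroup, and $AN/N$ is whp in $G/N$.
\item[\rm(b)] Every biprimary subgroup of $G$ has an orbit on $\Omega$ which is a block. For each prime $p$ there is a full $p$-overgroup.
\item[\rm(c)] If $N$ is nilpotent, then $A\cap N$ is permutable in $N$, and $A$ normalizes every subgroup between $A\cap N$ and $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion is clear. If $B/N$ is biprimary and $B_0$ is minimal with $B=B_0N$, then $B_0\cap N\le\Phi(B_0)$, so $B_0$ is biprimary. Thus biprimary subgroups lift to biprimary subgroups, and the second assertion follows.

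(b) If $AB^x$ is a subgroup, then $\alpha^{B^x}$ is a block, and its image under $x^{-1}$ is a $B$-orbit. If $B$ is a Sylow $p$-subgroup, then $AB^x$ is a full $p$-overgroup.

(c) Let $W=A\cap N$, let $B\le N$, and put $Y=\gen{W,B^a:a\in A}$. Then $\gen{A,B}=YA$, so $AB^y$ is a subgroup for some $y\in Y$. Hence $WB^y=AB^y\cap N$ is an $A$-invariant subgroup. Since $Y'\le\Phi(Y)$, the $A$-invariant subgroup $WB^y\Phi(Y)$ contains $B$, and so equals $Y$. Therefore $Y=WB^y$, and so $Y=WB$. Thus $WB$ is an $A$-invariant subgroup for every $B\le N$.
\end{proof}

The proof of the next lemma combines classical arguments of Witt and Gleason.

\begin{lemma}\label{frob}
Let $G$ be a transitive permutation group in which every biprimary subgroup is transitive or has a fixed point. Then no nonidentity element fixes two points.
\end{lemma}

\begin{proof}
Otherwise, for some prime $q$, there is a nontrivial $q$-subgroup fixing at least two points. Choose a maximal such $q$-subgroup $Q$. Let $\Delta$ be its fixed set, and put $N=N_G(Q)$.

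We claim that $N$ is transitive on $\Delta$. If $Q$ is a Sylow subgroup of a point stabilizer, this follows from Sylow's theorem. If not, then for each $\delta\in\Delta$ there is a $q$-subgroup of $N_\delta$ properly containing $Q$, and it fixes only $\delta$. So the $N$-orbit of $\delta$ has size $1$ modulo $q$, and all other $N$-orbits in $\Delta$ have size divisible by $q$. As $\delta$ is arbitrary, the claim follows.

Let $r$ be a prime dividing $|\Delta|$, and let $R$ be a Sylow $r$-subgroup of $N$. Then $R$ fixes no point of $\Delta$. The biprimary group $QR$ has no fixed point and preserves the proper subset $\Delta$, a contradiction.
\end{proof}

Call an overgroup $E$ \emph{irreducible} if $A$ lies in exactly one maximal subgroup of $E$. By induction on the order, every overgroup other than $A$ is generated by irreducible overgroups.

\begin{lemma}\label{irr}
Let $A$ be core-free and whp in $G$, and suppose that $A$ lies in exactly one maximal subgroup $M$ of $G$. Then $|G:M|$ is a prime $p$ and $G/M_G\le\AGL_1(p)$. Moreover $G$ has a normal Sylow $p$-subgroup $P$, we have $M_G=P\cap M$, and each element of $P\setminus M$ acts on $\Omega$ as a single cycle.
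\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of cosets of $M$. A subgroup $AB^x$ either lies in $M$ or equals $G$. Hence every biprimary subgroup fixes a point of $\Gamma$ or is transitive on $\Omega$.

Let $p$ be a prime dividing $|\Gamma|$, and let $P$ be a Sylow $p$-subgroup of $G$. It fixes no point of $\Gamma$, so it is transitive on $\Omega$. Thus $|\Omega|$ is a power of $p$. A maximal subgroup of $P$ containing $P\cap M$ is intransitive on $\Gamma$, so it fixes a point of $\Gamma$. Being normal in $P$, it acts trivially on $\Gamma$. Hence $|\Gamma|=p$. It follows that every $p$-element outside $M_G$ acts on $\Omega$ as a single cycle.

Let $Q$ be a Sylow $q$-subgroup of $M_G$, where $q\ne p$. By the Frattini argument, $N_G(Q)$ contains a $p$-element outside $M_G$, so it is transitive on $\Omega$. As $Q$ fixes a point of $\Omega$, we get $Q=1$. So $M_G$ is a $p$-group.

Since biprimary subgroups lift, Lemma \ref{frob} applies to $G/M_G$ acting on $\Gamma$. So $|G/M_G|$ divides $p(p-1)$. By Sylow's theorem $P/M_G$ is normal in $G/M_G$, and hence $G/M_G\le\AGL_1(p)$.
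\end{proof}

\begin{corollary}\label{sol}
If $A$ is whp in $G$, then $A/A_G$ is soluble.
\end{corollary}

\begin{proof}
For each irreducible overgroup $E$, the group $E/A_E$ is soluble by Lemma \ref{irr}. So the last term of the derived series of $A$ equals that of $E$. It is therefore normal in all irreducible overgroups, and hence in $G$.
\end{proof}

\section{Overgroups of prime power index}

A \emph{step} is a pair of overgroups $D<E$ such that $|E:D|$ is a prime $p$ and $E/D_E\le\AGL_1(p)$. The action of $A$ by conjugation on the normal subgroup of order $p$ in $E/D_E$ gives a homomorphism $A\to\F_p^\times$ with kernel $A\cap D_E$. We call it the \emph{multiplier} of the step.

\begin{proposition}\label{pp}
Let $A$ be core-free and whp in $G$, with $|G:A|=p^n>1$. Then all steps have the same multiplier $\lambda$, the kernel of $\lambda$ is a $p$-group, and $G$ has a normal Sylow $p$-subgroup.
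\end{proposition}

\begin{proof}
Every Sylow $p$-subgroup of $G$ is transitive on $\Omega$, so its nonidentity central elements have no fixed points.

\emph{(1) There is a normal $p$-subgroup $N$ with $|AN:A|=p$.}
Take a central subgroup $Z$ of order $p$ in a Sylow $p$-subgroup. Some $Z$-orbit is a block, and the Sylow subgroup permutes the $Z$-orbits transitively. So these orbits form a block system. By Lemma \ref{irr}, the stabilizer of a block induces on it a subgroup of $\AGL_1(p)$. The kernel of the action on the system therefore has a normal Sylow $p$-subgroup $N\ge Z$, which is as required. Let $\lambda$ be the multiplier of $A<AN$.

\emph{(2) Every step $A<E$ has multiplier $\lambda$.}
We may assume $E\ne AN$. Then $E\cap N=A\cap N$, and $\Delta=\alpha^{EN}$ has size $p^2$. Choose a Sylow $p$-subgroup $P$ of $G$ containing one of $E$. Take $g\in(P\cap E)\setminus A$ and $1\ne z\in N\cap Z(P)$. Then $z\notin E$, and $g^p$ and $z^p$ fix $\alpha$. So the abelian group $\gen{g,z}$ induces a regular group $V\cong C_p\times C_p$ on $\Delta$.

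By Lemma \ref{basic}(b), applied in $EN$, each subgroup of order $p$ in $V$ has an orbit which is a block of $EN$. As $V$ is abelian and transitive, the orbits of this subgroup form a block system. Identify $\Delta$ with the affine plane $V$, with origin $\alpha$. Each $a\in A$ fixes the origin and maps every line to a parallel line. So $a$ is a scalar map. In particular it acts by the same scalar on the lines $\alpha^E$ and $\alpha^N$, which proves (2).

\emph{(3) If $E$ is irreducible, all steps inside $E$ have multiplier $\lambda$, and $\ker\lambda/A_E$ is a $p$-group.}
Work modulo $A_E$, and let $P$ and $M$ be given by Lemma \ref{irr} for $E$. Put $K=P\cap M$. For $g\in P\setminus K$ we have $E=A\gen g$. So the overgroups in $E$ form a chain $A=E_0<\dots<E_m=E$. Each $E_i$ with $i\geq1$ is irreducible, so consecutive terms form steps. By (2) and induction on $m$, it is enough to compare the top two steps when $m\ge2$.

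Use bars for the action on the $p^2$ cosets of $E_{m-2}$. The $p$-group $\bar K$ has orbits of size at most $p$, so it is elementary abelian. Every element of $\bar P\setminus\bar K$ is a $p^2$-cycle. For such an element $h$ and for $k\in\bar K$,
\[
(hk)^p=h^p\,\nu(k),\qquad \nu(k)=\prod_{i=0}^{p-1}k^{h^i}.
\]
Here $\nu$ is a homomorphism from $\bar K$ to $C_{\bar K}(h)=\gen{h^p}$. If it were nontrivial, some $hk$ would have order $p$, which is false. So $(hk)^p=h^p$.

Suppose the top multiplier sends $a\in A$ to the residue of the integer $i$. Then $g^a\in g^iK$, and so $(\bar g^p)^{\bar a}=(\bar g^p)^i$. Since $g^p$ induces a $p$-cycle on the cosets of $E_{m-2}$ in $E_{m-1}$, the two multipliers agree. Finally, the top multiplier has kernel $A\cap K$, which is a $p$-group.

\emph{(4) Conclusion.}
Let $D<E$ be any step. Choose an overgroup $E^*\le E$ minimal subject to $E^*\not\le D$. Then $E^*$ is irreducible, and $E^*\cap D<E^*$ is a step with the same multiplier as $D<E$. By (3), this multiplier is $\lambda$.

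Also by (3), $O^p(\ker\lambda)=O^p(A_E)\unlhd E$ for every irreducible $E$. So $O^p(\ker\lambda)\le A_G=1$. Hence every prime $q\ne p$ dividing $|G|$ divides $p-1$, and the Sylow $q$-subgroups of $G$ are cyclic. Applying Burnside's transfer theorem to these primes in increasing order gives a normal Sylow $p$-subgroup.
\end{proof}

Let $A$ be whp in $G$. For a $p$-overgroup $E>A$, let $\lambda_E\colon A\to\F_p^\times$ be the common multiplier of the steps inside $E$. For $E=A$, let $\lambda_E$ be trivial.

\begin{corollary}\label{lam}
Let $E$ be a $p$-overgroup, and let $N\unlhd G$.
\begin{enumerate}
\item[\rm(a)] If $A<D\le E$, then $\lambda_D=\lambda_E$.
\item[\rm(b)] $E/A_E$ has a normal Sylow $p$-subgroup with cyclic quotient, and $\ker\lambda_E/A_E$ is a $p$-group. Hence $\ker\lambda_E$ is subnormal in $E$, and $O_q(\ker\lambda_E)=O_q(A_E)\unlhd E$ for primes $q\ne p$. If $A$ is soluble, so is $E$.
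\item[\rm(c)] If $N$ is a $p$-group and $A\cap N\le X<Y\le N$ with $|Y:X|=p$, then $a\in A$ acts on $Y/X$ as the scalar $\lambda_{AN}(a)$.
\item[\rm(d)] If $E\not\le AN$, then $\lambda_{EN/N}(aN)=\lambda_E(a)$ for all $a\in A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Proposition \ref{pp}. For (c), note that $AX<AY$ is a step, by Lemma \ref{basic}(c) and part (b). For (d), put $D=E\cap AN$. Lemma \ref{basic}(c), applied to the normal Sylow $p$-subgroup of $E/A_E$, provides a step $D<D_1$ inside $E$. Then $AN/N<D_1N/N$ is a step with the same permutation action.
\end{proof}

\section{Subgroups with soluble normal closure}

In this section $A$ is whp in $G$, and $L=A^G$ is assumed to be soluble.

\begin{lemma}\label{unique}
For each prime $p$, the homomorphism $\lambda_E$ is the same for all $p$-overgroups $E>A$. Call it $\lambda_p$, and let $\lambda_p$ be trivial if $p\nmid|G:A|$. If $\lambda_p$ is nontrivial, then $G$ has a chief factor of $p$-power order on which each $a\in A$ acts as the scalar $\lambda_p(a)$.
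\end{lemma}

\begin{proof}
Use induction on $|G|$. We may assume $A\ne1$ and $A_G=1$. Let $N\le L$ be a minimal normal subgroup of $G$. It is abelian, and $AN>A$. If $N$ is a $p'$-group, then no $p$-overgroup $E>A$ lies in $AN$. Both assertions then follow from Corollary \ref{lam}(d) and induction.

Let $N$ be a $p$-group. Then $\lambda_E=\lambda_{EN}=\lambda_{AN}$ for every $p$-overgroup $E>A$. If $p$ divides $|G:AN|$, then a full $p$-overgroup is not contained in $AN$, and induction again gives the chief factor. Otherwise $AN$ is a full $p$-overgroup. In this case $A\cap N$ is normal in $AN$, and by \eqref{meet} it is normal in every $q$-overgroup with $q\ne p$. So its normalizer contains a Sylow subgroup of $G$ for each prime. Thus $A\cap N\le A_G=1$, and $N$ is the required chief factor by Corollary \ref{lam}(c).
\end{proof}

The whole of $L$ acts on this chief factor by scalars. So $\lambda_p$ extends to a homomorphism $L\to\F_p^\times$ which is invariant under conjugation by $G$. This invariant extension is unique. Put $L_0=\bigcap_p\ker\lambda_p\le L$. Then
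\[
L_0\unlhd G,\qquad [L,G]\le L_0,\qquad L=AL_0,\qquad F(L)\le L_0 .
\]

\begin{proposition}\label{solcase}
Suppose also that $A_G=1$. Then $L_0$ is nilpotent, and the conclusions of Theorem \ref{A} hold.
\end{proposition}

\begin{proof}
Use induction on $|G|$, and assume $A\ne1$. Put $F=F(G)$ and $A_0=A\cap L_0$.

\emph{(1) $A_0\le F$.}
Let $q$ be a prime, and let $Y$ be generated by the $q$-elements of $A_0$. Let $D$ be an $r$-overgroup with $r\ne q$. By Corollary \ref{lam}(b), $Y$ is generated by the $q$-elements of $A_D\cap L_0$, so $Y\unlhd D$. Thus $N_G(Y)$ has $q$-power index. If $E$ is a full $q$-overgroup, then $G=N_G(Y)E$, so $Y^G\le E$. Now $Y^G$ is generated by $q$-elements, and $E/A_E$ has a normal Sylow $q$-subgroup. Hence $O^q(Y^G)\le A$, and so $O^q(Y^G)=1$. This proves (1).

\emph{(2) $L_0/F(L_0)$ is nilpotent.}
Let $N\le L$ be a minimal normal subgroup of $G$, and put $C=(AN)_G$. Then $AC/C$ is core-free in $G/C$, with normal closure $L/C$. By Corollary \ref{lam}(d), each of its homomorphisms is either trivial or induced by $\lambda_p$. So $L_0C/C$ is nilpotent, by induction. Moreover $L_0\cap C\le L_0\cap AN=A_0N\le F$.

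For (3) and (4), fix a prime $q$ and put
\[
Q=O_q(G),\qquad W=A\cap Q,\qquad H=N_G(W),\qquad L_1=A^H.
\]
By \eqref{meet}, $H$ contains every $r$-overgroup with $r\ne q$, so $|G:H|$ is a power of $q$.

\emph{(3) If $Y$ is a $q'$-subgroup of $L_1\cap\ker\lambda_q$ and $YF\unlhd G$, then $[Q,Y]=1$.}
Choose a chain $W=X_0<\dots<X_m=Q$ with all indices equal to $q$. The group $H$ permutes the subgroups between $W$ and $Q$. So, by Lemma \ref{basic}(c) and Corollary \ref{lam}(c), each $a^h$ with $a\in A$ and $h\in H$ normalizes every $X_i$, and acts on $X_{i+1}/X_i$ as $\lambda_q(a)=\lambda_q(a^h)$. Thus $L_1$ acts on these factors through $\lambda_q$, and $Y$ centralizes them. By coprime action $Q=C_Q(Y)W$, so $[Q,Y]\le W$.

The group $Y^*=YO_{q'}(F)$ is a complement to $Q$ in $YF$. By the Frattini argument, $G=QN_G(Y^*)$. So $[Q,Y]=[Q,Y^*]$ is normal in $G$. It lies in $A$, and is therefore trivial.

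\emph{(4) For $p\ne q$, every Sylow $p$-subgroup of $L_0$ centralizes $Q$.}
Let $D=O^p(L_0)$, and let $E$ be a full $q$-overgroup, so that $G=EH$. The index $|L:AD|$ is a power of $p$, and $|ED:AD|$ is a power of $q$. So $AD=L\cap ED$ is normalized by $E$. Therefore
\[
L=(AD)^{EH}=(AD)^H=L_1D,\qquad L_0=(L_1\cap L_0)D.
\]
Let $Y$ be a Sylow $p$-subgroup of $L_1\cap L_0$. Then $L_0=YD$. By (2), $YF(L_0)/F(L_0)$ is the Sylow $p$-subgroup of $L_0/F(L_0)$. So $YF\unlhd G$, and (3) gives $[Q,Y]=1$. Thus the Sylow $p$-subgroup $YO_p(L_0)$ of $L_0$ centralizes $Q$, and so do its conjugates.

\emph{(5) Conclusion.}
Let $P$ be a Sylow $p$-subgroup of $L_0$. By (2), $PF\unlhd G$. By (4), $P$ centralizes $O_{p'}(F)$, so $PF$ is nilpotent. Hence $P\le F$. Thus $[A,G]\le L_0\le F$.

In particular $A$ centralizes $G/F$. By the Jordan--H\"older theorem, it remains to consider a chief factor $V$ inside some $O_q(G)$. Let $a\in A$. Since $F$ centralizes $V$, the element $a$ acts as an element of the finite field $\mathrm{End}_G(V)$ of characteristic $q$. Its $q$-part therefore acts trivially. The $q'$-part of $a^{q-1}$ acts trivially by (3). So $a^{q-1}$ acts trivially, and $a$ acts as an element of $\F_q^\times$. The same then holds for every element of $L$, and it follows that $L$ is supersoluble.
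\end{proof}

\section{The soluble radical}

\begin{theorem}\label{radical}
If $A$ is soluble and whp in $G$, then $A\le R(G)$.
\end{theorem}

This completes the proof of Theorem \ref{A}. Indeed, we may assume $A_G=1$. Then $A$ is soluble by Corollary \ref{sol}, $A^G$ is soluble by Theorem \ref{radical}, and Proposition \ref{solcase} applies.

\subsection{Facts about simple groups}

In this section $q$ denotes a field size. We count the Tits group as sporadic. We regard $\mathrm{Alt}(5)$, $\mathrm{Alt}(6)$, $\PSL_3(2)$, $\PSU_4(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSL_2(7)$, $\mathrm{PSp}_4(3)$, $\PSU_3(3)$ and $\PSL_2(8)$, respectively.

Let $S$ be simple of Lie type in characteristic $p$, with Sylow $p$-subgroup $U$. We use the standard descriptions of its parabolic subgroups and automorphisms \cite[Chapter 2]{GLS}, and the following results.
\begin{itemize}
\item (Borel--Tits \cite[Theorem 3.1.3, Corollary 3.1.4]{GLS}.) If $1\ne W\le U$, then $N_{\Aut(S)}(W)$ normalizes a proper parabolic subgroup of $S$. No nonidentity $p'$-element of $\Aut(S)$ centralizes the unipotent radical of a proper parabolic subgroup.
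\item (Tits; see \cite[(1.6)]{Seitz}.) Every proper subgroup of $S$ containing $U$ lies in a proper parabolic subgroup.
\end{itemize}
Our facts about centralizers, ranks, local subgroups and maximal subgroups of sporadic groups are taken from \cite{Atlas} and \cite[Chapter 5]{GLS}.

\begin{lemma}\label{facts}
Let $S\le G\le\Aut(S)$. Suppose that $S$ is of Lie type in characteristic $p$, or that $p=2$ and $S$ is a sporadic group other than $M_{11}$ and $Ly$.
\begin{enumerate}
\item[\rm(a)] A Sylow $p$-subgroup $U$ of $S$ normalizes no nontrivial $p'$-subgroup of $G$.
\item[\rm(b)] For some prime $r\ne p$, a Sylow $r$-subgroup of $S$ normalizes no nontrivial $p$-subgroup of $S$.
\item[\rm(c)] If $S$ is sporadic, a Sylow $2$-subgroup of $G$ lies in at least two maximal subgroups of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $S$ be of Lie type, and suppose $U$ normalizes a $p'$-subgroup $Y$. Then $(Y\cap S)U$ lies in a proper parabolic subgroup. Its unipotent radical lies in $U$ and is normalized by $Y\cap S$, so it commutes with $Y\cap S$. Hence $Y\cap S=1$. Now $[Y,U]\le Y\cap S=1$, so $Y=1$. This proves (a).

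For (b), by Borel--Tits it is enough to find a prime $r$ dividing the index of every proper parabolic subgroup. For $\PSL_2(q)$, take $r\mid q+1$. Otherwise take a primitive prime divisor of $q^e-1$, with $e$ as follows.
\[
\begin{array}{c|cccccc}
S&\PSL_n&\PSU_n\ (n\text{ odd})&\PSU_n\ (n\text{ even})&B_n,\ C_n,\ {}^2D_n&D_n&{}^2B_2\\\hline
e&n&2n&2n-2&2n&2n-2&4
\end{array}
\]
\[
\begin{array}{c|cccc}
S&G_2,\ {}^2G_2&{}^3D_4,\ F_4,\ {}^2F_4,\ E_6&{}^2E_6,\ E_7&E_8\\\hline
e&6&12&18&30
\end{array}
\]
By the order formulas, such a prime divides $|S|$ but does not divide the order of any proper Levi subgroup. By Zsigmondy's theorem it exists unless $(q,e)=(2,6)$. The groups left over are $\PSL_6(2)$, $\Sp_6(2)$ and $\Omega_8^+(2)$. Their maximal parabolic subgroups have indices in $\{63,651,1395\}$, $\{63,135,315\}$ and $\{135,1575\}$, respectively, so $r=3$ works.

Now let $S$ be sporadic, so that $|G:S|\le2$. Part (a) says that $S$ has no nontrivial $2$-signalizer; see \cite{KM}. It can also be read from the lists of local subgroups: for odd primes $\ell$, the only sporadic groups with an $\ell$-local subgroup of odd index are $M_{11}$ and $Ly$. For (c), each $G$ has at least two classes of maximal subgroups of odd index \cite{Atlas}; see also \cite[Theorem 1]{BBGT}. For (b), use the following table.
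\[
\begin{array}{c|c|l}
r&\text{order of }2\bmod r&S\\\hline
11&10&M_{12},\ M_{22},\ J_1,\ HS,\ McL,\ Suz,\ O'N\\
13&12&{}^2F_4(2)',\ Fi_{22}\\
17&8&He,\ J_3\\
19&18&HN,\ Th\\
23&11&M_{23},\ M_{24},\ Co_3,\ Co_2\\
29&28&Ru,\ J_4,\ Fi_{24}'\\
47&23&\mathbb B\\
59&58&\mathbb M
\end{array}
\]
In each case the elements of order $r$ have centralizers of odd order, and the $2$-rank of $S$ is less than the order of $2$ modulo $r$. So these elements normalize no nontrivial $2$-subgroup.

Three groups remain. For $J_2$ take $r=7$, and for $Fi_{23}$ take $r=17$. The Sylow $r$-subgroup is self-centralizing, and its maximal overgroups are almost simple. Their socles are $\PSU_3(3)$ or $\PSL_3(2)$ in the first case, and $\Sp_8(2)$ or $\Sp_4(4)$ in the second. None of these socles has a $2$-local subgroup of order divisible by $r$. For $Co_1$ take $r=3$. Each maximal overgroup $M$ of a Sylow $3$-subgroup satisfies $C_M(O_3(M))\le O_3(M)$, which gives (b).
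\end{proof}

\subsection{Proof of Theorem \ref{radical}}

Let $G$ be a counterexample of least order. Then $A\ne1$ and $R(G)=1$, and
\begin{equation}\label{min}
A\le R(M)\quad\text{for every overgroup }M<G.
\end{equation}
In particular, Proposition \ref{solcase} applies to $M/A_M$. By Corollary \ref{lam}(b), every overgroup in which $A$ has prime power index is soluble.

\paragraph{Step 1: $G=AS$ is almost simple with socle $S$.}
The socle of $G$ has trivial centralizer, so $[A,N]\ne1$ for some minimal normal subgroup $N=S_1\times\dots\times S_k$. If $AN<G$, then $[A,N]\le R(AN)\cap N=1$ by \eqref{min}. So $G=AN$. Hence $C_G(N)$ is soluble, and therefore trivial, and $A$ permutes the simple factors $S_i$ transitively.

Suppose $k\ge2$, and let $\ell$ be a prime. Since $G=NA$, there is a Sylow $\ell$-subgroup $B$ of $S_1$ such that $AB$ is a subgroup. The $A$-invariant subgroup $(A\cap N)B$ contains a Sylow $\ell$-subgroup of $S_2$. Hence so does the projection of $A\cap N$ to $S_2$. As $\ell$ is arbitrary, the soluble group $A\cap N$ projects onto $S_2$, which is absurd. So $k=1$.

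\paragraph{Step 2: alternating groups, $M_{11}$ and $Ly$.}
Suppose $S=\mathrm{Alt}(n)$ with $n\ge7$. If $n\ge8$, choose a prime $r$ with $n/2<r\le n-3$, by Bertrand's postulate. If $n=7$, put $r=5$. For some $r$-cycle $g$, the product $E=A\gen g$ is a soluble subgroup. It is intransitive. Indeed, for $n\ge8$ it would otherwise be primitive, and would contain $S$ by Jordan's theorem; and a soluble transitive group of degree $7$ has order dividing $42$. So $E$ has an orbit $\Delta$ with $5\le|\Delta|<n$. Applying \eqref{min} to the stabilizer of $\Delta$ shows that $A$ acts trivially on $\Delta$. Applying \eqref{min} to the stabilizer of a point of $\Delta$ now gives $A=1$, a contradiction.

Suppose $S=M_{11}=G$. A full $11$-overgroup is soluble, so it lies in $11{:}5$. Hence $F(A)$ has order $5$ or $11$. By Corollary \ref{lam}(b), $F(A)$ is normal in a full $2$-overgroup. But its normalizer has order $20$ or $55$, while $16$ divides $|G|$.

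Suppose $S=Ly=G$. Full $67$- and $37$-overgroups lie in the maximal subgroups $67{:}22$ and $37{:}18$, so $|A|=2$. The group $Ly$ has one class of involutions and contains $\mathrm{Alt}(4)$. So $A$ lies in a copy of $\mathrm{Alt}(4)$. There it permutes with no subgroup of order $3$, a contradiction.

By the classification of finite simple groups, Lemma \ref{facts} now applies to $G$. Let $p$ be as in that lemma. Let $E=AP$ be a full $p$-overgroup, with $P$ a Sylow $p$-subgroup of $G$. Put
\[
U=P\cap S,\qquad A_1=\ker\lambda_E,\qquad W=O_p(A)\cap S.
\]

\paragraph{Step 3: $W$ is a cyclic Sylow $p$-subgroup of $A\cap S$, and $A_1$ is a $p$-group.}
For a prime $\ell\ne p$, the group $O_\ell(A_1)$ is normal in $E$, so it is trivial by Lemma \ref{facts}(a). Since $A'\le A_1$, we get $O_\ell(A)\cap A'=1$, and so $O_\ell(A)\le Z(A)$.

Let $D$ be a full $r$-overgroup, with $r$ as in Lemma \ref{facts}(b). The group $W\cap\ker\lambda_D=O_p(\ker\lambda_D)\cap S$ is normal in $D$, so it is trivial. Thus $W$ is cyclic and central in $A$. It follows that $F(A\cap S)$ is central in the soluble group $A\cap S$. So $A\cap S$ is abelian, $W$ is its Sylow $p$-subgroup, and $A_1\cap S=W$. As $A_1$ is subnormal in $E$, we also have $W\le O_p(E)\cap S\le U$.

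Let $y$ be a $p'$-element of $A_1$. Then $y\in A_E$, so $[U,y]\le A_E\cap S\le W$. Hence $y$ normalizes $U$, and $[U,y]=[U,y,y]=1$. By Lemma \ref{facts}(a), $y=1$. This completes the step.

By Corollary \ref{lam}(b), $P$ and $U$ are now normal in $E$. Also $A\cap U=W$. By Lemma \ref{basic}(c),
\begin{equation}\label{norm}
A\text{ normalizes every subgroup between $W$ and $U$.}
\end{equation}

\paragraph{Step 4: $A_1\ne1$.}
Suppose $A_1=1$. Then $W=1$ and $A$ embeds in $\F_p^\times$. So $p$ is odd and $S$ is of Lie type. Let $A=\gen a$ and $c=\lambda_E(a)\ne1$. By Corollary \ref{lam}(c), applied in $E$, the element $a$ acts as $c$ on every section of $U$ of order $p$. In particular it acts as $c$ on $U/\Phi(U)$. If $U'\ne1$, it therefore acts as $c^2\neq c$ on a quotient of order $p$ of $U'/[U',U]$, a contradiction. So $U$ is abelian, and $S=\PSL_2(q)$ with $q\ge5$ odd. Since $A$ acts $\F_q$-linearly on $U$, we have $G\le\PGL_2(q)$, and $a$ fixes exactly two points of the projective line.

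Suppose $|A|>2$. A nonsplit torus of $S$ has order $(q+1)/2\ge3$. So there is an element $b$ of prime power order greater than $2$, lying in a nonsplit torus, such that $A\gen b$ is a subgroup. By Dickson's theorem, this $p'$-subgroup of $\PGL_2(q)$ is cyclic, dihedral, $\mathrm{Alt}(4)$, $\mathrm{Sym}(4)$ or $\mathrm{Alt}(5)$. The last three are not products of two cyclic groups. In the first two cases, elements of order greater than $2$ commute. So $b$ permutes the two fixed points of $a$. But $b^2$ has no fixed point, a contradiction.

So $|A|=2$. If $A\le S$, then $A$ lies in a copy of $\mathrm{Alt}(4)$, which is impossible as in Step 2. Otherwise $G=\PGL_2(q)$, and $a$ is a noncentral involution of the dihedral Sylow $2$-subgroup, which has order at least $8$. Then $A$ is not permutable in that subgroup, contrary to Lemma \ref{basic}(c).

\paragraph{Step 5: $E$ lies in only one maximal subgroup of $G$.}
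The group $A/A_1$ is cyclic of order dividing $p-1$, so $A$ has a normal subgroup $X$ of order $p$. If $W\ne1$, choose $X\le W$. Then $XS\unlhd G$. By Step 3, $X$ is the only subgroup of order $p$ in $A\cap XS=X(A\cap S)$.

Let $E\le M<G$. We first show that $X\le O_p(M)$. This is clear if $X\le A_M$. Otherwise $X\cap A_M=1$, so $X^M$ centralizes $A_M$. By Proposition \ref{solcase}, $[X,M]A_M/A_M$ is nilpotent. Hence $[X,M]$ is nilpotent. It is normal in $M$, so it is a $p$-group by Lemma \ref{facts}(a). Thus $X^M=X[X,M]$ is a $p$-group, as required.

Now let $D\le M$ be an $\ell$-overgroup, where $\ell\ne p$. By \eqref{meet}, the normal subgroup $D\cap O_p(M)\cap XS$ of $D$ lies in $A$. So $X$ is its only subgroup of order $p$, and $X\unlhd D$. Therefore
\begin{equation}\label{index}
|M:N_M(X)|\text{ is a power of }p .
\end{equation}
Hence $X^M=X^P$. So every such $M$ lies in the proper subgroup $N_G(X^P)$, which proves the step.

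If $S$ is sporadic, then $p=2$, $A=A_1$ and $E=P$. This contradicts Lemma \ref{facts}(c). So $S$ is of Lie type.

\paragraph{Step 6: the final contradiction.}
Let $M=N_G(U)\ge E$, and let $B_0=N_S(U)$ be the Borel subgroup, so that $M=AB_0$. The group $M$ permutes the set $I$ of parabolic subgroups of $S$ that are minimal subject to properly containing $B_0$. Suppose it has more than one orbit on $I$. Then each orbit generates, together with $M$, a proper subgroup of $G$, and these subgroups generate $G$. This contradicts Step 5.

So $M$ is transitive on $I$. Thus the Borel subgroups form the only $G$-invariant $S$-class of proper parabolic subgroups. Moreover, $S$ has Lie rank $1$, or is one of $\PSL_3(q)$, $\Sp_4(2^f)$ and $G_2(3^f)$. There are three cases.

\emph{Case $W=1$.} By \eqref{norm}, $A$ normalizes the unipotent radical of each member of $I$. So $M$ acts trivially on $I$, and $S$ has rank $1$. Then $U/\Phi(U)$ is a one-dimensional space over $\F_q$, or over $\F_{q^2}$ if $S=\PSU_3(q)$. The group $M$ acts on it semilinearly, and only inner-diagonal automorphisms act linearly. By \eqref{norm}, the $p$-group $X$ acts trivially on this space. Since $S$ has $p'$-index in its group of inner-diagonal automorphisms, we get $X\le S$. This contradicts $W=1$.

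\emph{Case $W\ne1$, $p$ odd.} Let $D$ be a full $2$-overgroup. Then $\lambda_D$ is trivial, so $W\unlhd D$ by Corollary \ref{lam}(b). By Borel--Tits, $D$ normalizes a proper parabolic subgroup of $S$. As $G=DS$, this is a Borel subgroup. It is self-normalizing in $S$, so it contains $D\cap S$ and has odd index in $S$. But the index of a Borel subgroup is divisible by $p^j+1$ for some $j\ge1$, which is even.

\emph{Case $W\ne1$, $p=2$.} Here $S$ is $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$, $\PSL_3(q)$ or $\Sp_4(q)$, with $q\ge4$ even. By \eqref{index}, and since $B_0\unlhd M$, the index $|B_0:N_{B_0}(X)|$ is a power of $2$. So some Cartan subgroup $T$ of $B_0$ normalizes $X$, and hence centralizes it. In the listed groups, however, $U$ has a $T$-invariant normal series such that $T$ acts on each factor as a nontrivial group of scalars over $\F_q$ or $\F_{q^2}$. So $X\le C_U(T)=1$, a contradiction.

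This proves Theorem \ref{radical}, and with it Theorem \ref{A}.\qed

\section{Proofs of Theorem \ref{B} and Corollary \ref{C}}

The implication (1)$\Rightarrow$(2) of Theorem \ref{B} is trivial.

\begin{proof}[Proof that {\rm(2)} implies {\rm(3)}]
By Theorem \ref{A}, the homomorphisms $\lambda_p$ are defined and $[A,G]\le F=F(G)$. Let $\sigma$ be the set of primes $p$ with $\lambda_p$ nontrivial. Write $F=K\times F_1$, where $K$ is a $\sigma$-group and $F_1$ is a $\sigma'$-group. Put $W=A\cap K$ and $H=N_G(AF_1)$.

(i) The subgroup $AF$ is normal in $G$. By Corollary \ref{lam}(d) with $N=AF$, the homomorphism $\lambda_p$ is trivial whenever $p$ divides $|G:AF|$. So $|G:AK|$ is a $\sigma'$-number. If $r\notin\sigma$ and $E$ is a full $r$-overgroup, then $[A,E]\le F\cap E\le WF_1$ by \eqref{meet}, so $E\le H$. Therefore $G=KH$.

The group $A$ centralizes $N_K(A)/W$. Corollary \ref{lam}(c) and the definition of $\sigma$ then force $N_K(A)=W$. Also $[A,H\cap K]\le AF_1\cap K=W$, so $H\cap K=N_K(A)=W$. Finally, $|H:A|=|G:AK|$ is a $\sigma'$-number.

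(ii) It suffices to show that $A$ permutes with $\gen g$ for each $g\in H$ of prime power order. Put $D=\gen{A,g}$, and work modulo $A_D$. As $|D:A|$ is a $\sigma'$-number, all the homomorphisms $\lambda_p$ for $A$ in $D$ are trivial. So $L=A^D$ is nilpotent, by Proposition \ref{solcase}. Since $D=\gen gL$, there is $x\in L$ such that $A\gen{g^x}$ is a subgroup. The $\gen g$-conjugates of $A$ generate $L$, and $g$ and $g^x$ act in the same way on $L/\Phi(L)$. So the $\gen{g^x}$-conjugates of $A$ also generate $L$. Hence $D=A\gen{g^x}$, and so $D=A\gen g$.

(iii) This is Lemma \ref{basic}(c).

(iv) Put $E=AO_p(K)$ and $P=A_pO_p(K)$. The image of $P$ in $E/A_E$ is the normal Sylow $p$-subgroup. By Lemma \ref{basic}(c), the image of $A_p$ is permutable in it. Since $P\cap A_E\le A_p$, the subgroup $A_p$ is permutable in $P$.
\end{proof}

\begin{proof}[Proof that {\rm(3)} implies {\rm(1)}]
Let $B\le G$. Replace $B$ by a conjugate under $\gen{A,B}$ for which $E=\gen{A,B}$ has least order. Then $\gen{A,B^y}=E$ for all $y\in E$. We show that $E=AB$.

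Put $H_0=AK$. For each prime $p$ dividing $|K|$, put $K_p=O_p(K)$, $W_p=A\cap K_p$ and $H_p=HO_{p'}(K)$. By (i), we have $|G:H_0|=|H:A|$ and $|G:H_p|=|K_p:W_p|$. These indices are pairwise coprime with product $|G:A|$, so $\bigcap_iH_i=A$.

We shall prove that $E=(E\cap H_i)B$ for each $i$, and that $n_i=|E:E\cap H_i|$ divides $|G:H_i|$. Then the pairwise coprime numbers $n_i$ all divide $|B:A\cap B|$. So $|E:A|\le\prod n_i\le|B:A\cap B|$, and $E=AB$.

For $i=0$, condition (ii) shows that $H_0/K$ is permutable in $G/K$. So $H_0B$ is a subgroup, and it equals $H_0E$. Both assertions follow.

Now fix $p$. Use bars for the action on the cosets of $H_p$, and let $\omega$ be the coset $H_p$. Its stabilizer in $\bar G$ is $\bar H$. The group $K_p$ is transitive, with stabilizer $W_p$.

\emph{The group $\bar G$ has a normal Sylow $p$-subgroup.} By (iii), $A$ acts on the factors of a maximal chain of subgroups from $W_p$ to $K_p$. The kernel of this action has $p'$-index in $A$. If $y$ is a $p'$-element of the kernel, then $K_p=W_pC_{K_p}(y)$. So $y$ fixes $\omega$ and centralizes a transitive group, whence $\bar y=1$. Thus $\bar A_p\unlhd\bar A$. By (i), (ii) and Ore's theorem, $A$ is subnormal of $p'$-index in $H$. So $\bar A_p$ is a normal Sylow subgroup of $\bar H$, and $\bar P=\bar A_p\bar K_p$ is a normal Sylow subgroup of $\bar G$.

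By the Schur--Zassenhaus theorem, every $p'$-subgroup of $\bar G$ now fixes a point. By (iv), $\bar A_p$ is permutable in $\bar P$. Every subgroup $X$ between $\bar A_p$ and $\bar P$ equals $\bar A_p(X\cap\bar K_p)$, so it is $\bar A$-invariant by (iii).

\emph{A $p$-complement $T$ of $\bar A$ fixes only $\omega$.} By coprime action, $C=C_{\bar P}(T)$ is transitive on the fixed points of $T$. Suppose $C\not\le\bar A_p$. Then $\bar A_p$ is properly contained in its normalizer in the $p$-group $\bar A_pC$. So some element of $C\setminus\bar A_p$ normalizes $\bar A=\bar A_pT$. Multiplying it by an element of $\bar A_p$, we obtain $k\in K_p\setminus W_p$ such that $\bar k$ normalizes $\bar A$. Then $[k,A]\le K_p\cap H_p=W_p$, so $k\in N_K(A)$. This contradicts (i).

\emph{Conclusion.} A $p$-complement of $\bar E$ containing $T$ fixes a point, and this point must be $\omega$. So $n_p=|\omega^E|$ is a power of $p$, and hence divides $|G:H_p|$.

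It remains to show that $B$ is transitive on $\omega^E$. For this we may replace $B$ by an $E$-conjugate, and so assume that a $p$-complement $B_1$ of $\bar B$ fixes $\omega$. The subgroup $X=\bar A_p(\bar B\cap\bar P)$ is normalized by $\bar A$, by $\bar B\cap\bar P$, and by $B_1\le\bar H$. So $X\unlhd\bar E$ and $\bar E=\gen{\bar A,B_1}X$. Since $\gen{\bar A,B_1}$ fixes $\omega$, we get $\omega^E=\omega^X=\omega^{\bar B\cap\bar P}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(a) If $A_G=1$, then $A\le R(G)=1$ by Theorem \ref{A}.

(b) A permutable subgroup is whp, and it is subnormal by Ore's theorem. Conversely, let $A$ be subnormal and whp. We may assume $A_G=1$. By Theorem \ref{B}(i), $A$ is self-normalizing in $AK$. Being subnormal, it equals $AK$. So $G=H$, and $A$ is permutable by (ii).
\end{proof}

\section{Sharpness}\label{sec:ex}

\begin{example}[Two primes are needed]
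Let $G=\mathrm{Alt}(5)$ and $A=\mathrm{Alt}(4)$. Every nilpotent subgroup $B$ of $G$ fixes a point or is transitive. So some conjugate $B^x$ lies in $A$ or satisfies $AB^x=G$. If $B\le A$ we can take $x=1$, and otherwise $\gen{A,B}=G$. Thus $A$ satisfies the hereditary condition for all nilpotent $B$, although $G$ is simple.
\end{example}

\begin{example}[The Maier--Schmid conclusion fails]
Let $K=\F_{11}^2$, let $H=\mathrm{SL}_2(5)\le\mathrm{SL}_2(11)$, and put $G=K\rtimes H$ and $A=Z(H)=\{\pm1\}$. By Theorem \ref{B}, the core-free subgroup $A$ is hereditarily $G$-permutable. Its normal closure $KA$ contains the noncyclic chief factor $K$, on which $G$ induces an insoluble group.
\end{example}

\begin{example}[The It\^o--Sz\'ep conclusion fails]
Let $p\ge5$ be prime. Let $G$ be the group of permutations
\[
x\mapsto\pm x+c+pf(x)
\]
of $\mathbb Z/p^2\mathbb Z$, where $c\in\mathbb Z/p^2\mathbb Z$ and $f$ is an integer polynomial of degree at most $2$. Let $K$ be the normal $p$-subgroup of maps with sign $+$. Let $A$ be the stabilizer of $0$, and put $W=A\cap K$.

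Since $\sum_{u=0}^{p-1}f(u)\equiv0\pmod p$, each element of $K$ with $p\nmid c$ is a $p^2$-cycle. The other elements of $K$ form an abelian subgroup containing $W$. So $W$ is permutable in $K$. The subgroups between $W$ and $K$ form a chain, so $A$ normalizes each of them. Also $A$ fixes only $0$, so $N_G(A)=A$. By Theorem \ref{B} with $H=A$, the core-free subgroup $A$ is hereditarily $G$-permutable. It is not nilpotent, because $x\mapsto-x$ inverts $x\mapsto x+px^2$. So ``supersoluble'' cannot be replaced by ``nilpotent'' in Theorem \ref{A}, even for $A/A_G$.
\end{example}

\end{document}
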